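\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OSP}{\mathrm{OSP}}
\newcommand{\psibar}{\bar\psi}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Grassmann Integral Representation\\ for Sparse Hypergraphs:\\
the $\OSP(1|2n)$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Grassmann representation of spanning hyperforests from
$\OSP(1|2)$ to $\OSP(1|2n)$, for every $n\ge1$. The partition function is a
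sum, with strictly positive combinatorial weights, over the hypergraphs that
satisfy a sparsity condition; for graphs these are the unions of $n$ forests.
The spin correlation is a connection probability in an associated random
forest. This answers a question of Crawford. We deduce exponential decay of
correlations on $\mathbb Z^d$ for $2d\beta<2n-1$, in any nonnegative field.
We also show that the determinantal form of the hyperedge interaction
produces negative weights for every $n\ge2$.
\end{abstract}

\noindent
Keywords: Hypergraph, hyperforest, arboricity, Grassmann integral,
$\sigma$-model, supersymmetry, Martin invariant.

\section{Introduction}\label{sec:intro}

The spanning forests of a graph are generated by a non-Gaussian integral over
one pair of Grassmann variables per vertex \cite{CJSSS}. Caracciolo, Sokal and
Sportiello \cite{CSS} carried this representation over to hypergraphs and
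traced it to an $\OSP(1|2)$ supersymmetry. Their main result
\cite[Theorem~5.4]{CSS} is the identity
\begin{multline}\label{eq:CSS}
 \int\D(\psi,\psibar)\,
 \exp\Big[\sum_i t_i\psibar_i\psi_i+\sum_{A}w_Af_A^{(\lambda_A)}\Big]\\
 =\sum_{F}\Big(\prod_{A\in F}w_A\Big)\prod_{T}
 \Big(\sum_{i\in V(T)}t_i-\sum_{A\in E(T)}(|A|-1)\lambda_A\Big).
\end{multline}
Here $F$ runs over spanning hyperforests and $T$ over the components of $F$.
For an edge,
$f_{\{i,j\}}^{(\lambda)}=(\psibar_i-\psibar_j)(\psi_i-\psi_j)
-\lambda\psibar_i\psi_i\psibar_j\psi_j$,
and $f_A^{(\lambda)}$ is the product of these elements along any tree on $A$.
When all $t_i$ and $\lambda_A$ equal $\lambda$, each component has weight
$\lambda$. The resulting positive model, the arboreal gas, has been studied in
depth with the help of this symmetry \cite{BCHS,BCH}.

The extension to $\OSP(1|2n)$ was raised in \cite[Section~8]{CSS} and pursued
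in \cite{CSS17}. The model in question, also called $\mathbb H^{0|2n}$, is the
fermionic marginal of the hyperbolic $\sigma$-model $\mathbb H^{2|2n+2}$.
Crawford \cite{Crawford} proved that its partition function on a graph
increases in each coupling. He showed that the derivatives of all orders in a
\emph{single} coupling are nonnegative when the field is weak and acts at one
vertex, and he suspected this restriction to be unnecessary. He also asked
whether every $n$ admits a discrete probabilistic representation.
Narovlansky \cite{Narovlansky} gave an expansion in marked forests on $n$
copies of the graph, with weights of both signs. Recently Disertori, Dur\'an
Fern\'andez and Fresta \cite{DDF} proved exponential decay for $\beta\le C/n$
by a cluster expansion, and pointed out that no percolation representation was
available for general $n$.

In this paper we construct such a representation, on arbitrary hypergraphs and
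in an arbitrary field. The field is encoded by an extra vertex $0$. Call a
hypergraph $H$, possibly with repeated hyperedges, \emph{$n$-sparse} if
\begin{equation}\label{eq:sparse}
 \sum_{A\in H,\ A\subseteq S}(|A|-1)\;\le\;n(|S|-1)
 \qquad\text{for every nonempty vertex set }S .
\end{equation}
Our main result (Theorem~\ref{thm:main}) reads
\begin{equation}\label{eq:intro}
 \int d\mu_V\,\exp\Big[\sum_Aw_Af_A\Big]
 =\sum_{H\ n\text{-sparse}}\omega_n(H)\,\lambda^{n|V|-\|H\|}
 \prod_A\frac{w_A^{m_A}}{m_A!},
 \qquad \omega_n(H)>0 .
\end{equation}
Here $d\mu_V$ is the invariant measure for $n$ pairs of fermions per vertex,
$f_A$ is the average of the tree products on $A$, $m_A$ is the multiplicity of
$A$ in $H$, and $\|H\|=\sum_Am_A(|A|-1)$. For a graph, $\omega_n$ counts
certain ways of removing the vertices one by one, which we call
\emph{dismantlings}. The case $n=1$ of \eqref{eq:intro} is \eqref{eq:CSS}.

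Each dismantling determines a spanning forest, and the spin correlation is the
probability that two vertices lie in the same tree (Theorem~\ref{thm:conn}).
Both of Crawford's questions are thereby settled. The same method gives a
mean-field inequality with the best possible constant (Theorem~\ref{thm:mf}).
It enlarges the known region of exponential decay on $\mathbb Z^d$ from
$\beta\le C/n$ to $\beta<(2n-1)/2d$.

For $n=1$ the element $f_A$ is also a Gram determinant
\cite[Appendix~A]{CSS}, and it is tempting to take this as the definition for
all $n$. We prove that positivity then fails for every $n\ge2$.

The proof of \eqref{eq:intro} rests on two facts. A product of $2n$ affine
functions of one spin is integrated exactly by Wick's rule, and a sparse graph
always has a vertex of degree less than $2n$. The first fact is a fermionic
relative of Symanzik's formula for conformal integrals \cite{Symanzik}. The
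second is familiar from inductive constructions in rigidity theory \cite{Tay}.
The closest combinatorial precedent is the theorem of Panzer and Yeats
\cite{PY} that partitions of a graph into $n$ spanning trees obey Martin's
vertex-splitting recursion. This is the top-degree ($\lambda=0$) case of the
recursion found here.

The paper is arranged as follows. Section~\ref{sec:graphs} contains the
combinatorial definitions and Section~\ref{sec:wick} the Wick formula. We treat
the partition function in Section~\ref{sec:Z} and the correlation functions in
Section~\ref{sec:corr}. In Section~\ref{sec:ward} we derive a Ward identity and
the mean-field bound. The determinantal interaction is the subject of
Appendix~\ref{app:det}.

\section{Graphs, hypergraphs and dismantlings}\label{sec:graphs}

Let $V$ be a finite totally ordered set and put $V_0=V\cup\{0\}$. A
\emph{hypergraph} $H$ on $V_0$ is a finite family of subsets of cardinality at
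least $2$. Repetitions are allowed, and the copies are distinguished from one
another. A \emph{graph} $G$ may have multiple edges and loops. We write $|G|$
for its number of edges and $G[S]$ for the subgraph induced on $S$. It is
$n$-sparse if $|G[S]|\le n(|S|-1)$ for all nonempty $S$; this excludes loops.
By a theorem of Nash-Williams \cite{NW}, a graph is $n$-sparse if and only if
its edges can be partitioned into $n$ forests.

A \emph{resolution} of $H$ is a choice of a tree on the vertex set $A$ for each
hyperedge $A$ of $H$. We identify it with the edge-disjoint union of these
trees, a graph with $\|H\|$ edges.

\begin{proposition}\label{prop:res}
A hypergraph is $n$-sparse if and only if it has an $n$-sparse resolution.
\end{proposition}

\begin{proof}
A hyperedge $A\subseteq S$ places $|A|-1$ edges inside $S$, which proves
``if''.

For the converse we use two standard theorems
\cite[Chapters~41--42]{Schrijver}. Two matroids on $X$ with rank functions
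$r_1,r_2$ have a common independent set of size
$\min_U[r_1(X\setminus U)+r_2(U)]$. The union of $n$ copies of a matroid with
rank function $r$ has rank function
$U\mapsto\min_{Y\subseteq U}[\,|U\setminus Y|+n\,r(Y)]$.

Let $X$ be the disjoint union of the edge sets of the complete graphs $K_A$,
$A\in H$. Let $r_1$ be the rank in the direct sum of their cycle matroids, $r$
the rank in the cycle matroid of the graph $(V_0,X)$, and $r_2$ the rank in the
$n$-fold union of the latter. We need a common independent set of size $\|H\|$.
Since $r_1(X\setminus U)+|U\setminus Y|\ge r_1(X\setminus Y)$, it suffices to
show that
\[
 r_1(X\setminus Y)+n\,r(Y)\ge\|H\|\qquad\text{for all }Y\subseteq X .
\]
By \eqref{eq:sparse}, $n\,r(Y)$ is at least the sum of $|A|-1$ over the
hyperedges lying within one component of $(V_0,Y)$. For any other hyperedge
$A$, the edges of $K_A$ that join different components connect $A$ and avoid
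$Y$. They contribute $|A|-1$ to $r_1(X\setminus Y)$.
\end{proof}

In particular the $1$-sparse hypergraphs are the hyperforests. If $G$ is
$n$-sparse and $V\ne\varnothing$, then
\begin{equation}\label{eq:deg}
 \sum_{v\in V}\deg v=|G|+|G[V]|\le 2n|V|-n ,
\end{equation}
so some vertex of $V$ has degree less than $2n$.

Now let $G$ be any loopless graph, and let $v\in V$ have degree $k<2n$. Attach
to $v$ a further $2n-k$ numbered \emph{legs}. A \emph{splitting} at $v$ is a
perfect matching $\pi$ of these $2n$ edges and legs. It defines a graph $G_\pi$
on $V_0\setminus v$: delete $v$ with its edges, and insert an edge $ll'$
whenever $\pi$ matches an edge $vl$ with an edge $vl'$. If the first leg is
matched with an edge $vl$, we call $l$ the \emph{parent} of $v$. Otherwise $v$
has no parent.

\emph{Dismantlings} are defined recursively.
\begin{itemize}
\item A graph with a loop has no dismantling.
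\item The edgeless graph on $\{0\}$ has exactly one.
\item Otherwise let $v$ be the first vertex of $V$ of degree less than $2n$. A
dismantling of $G$ is a splitting $\pi$ at $v$ followed by a dismantling of
$G_\pi$. If there is no such $v$, there is no dismantling.
\end{itemize}
A parent outlives its children, so the parent relation of a dismantling is a
forest on $V_0$. We write $i\leftrightarrow j$ if $i$ and $j$ lie in the same
tree of this forest. This implies that they lie in the same component of $G$.

Let $\omega_n(G)$ be the number of dismantlings of $G$. For a hypergraph, let
$\omega_n(H)$ be the average of $\omega_n(G)$ over all resolutions $G$ of $H$.

For $n=1$ one can only remove leaves and isolated vertices. Thus a forest has
exactly one dismantling, whose parent forest is the forest itself, and other
graphs have none. For general $n$, the graph with $k\le n$ parallel edges
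between $0$ and a single further vertex has
$\omega_n=(2n-k)!/[2^{n-k}(n-k)!]$.

\section{A Wick formula on the supersphere}\label{sec:wick}

At each $i\in V$ take Grassmann generators $\psi_i^a,\psibar_i^a$ for
$1\le a\le n$, and put $\psi_0=\psibar_0=0$. Write
$\psibar_i\psi_j=\sum_a\psibar_i^a\psi_j^a$ and $\rho_i=\psibar_i\psi_i$. The
spins are $\nv_i=(\sigma_i,\psi_i,\psibar_i)$ with
$\sigma_i=(1-2\lambda\rho_i)^{1/2}$, and we set
\begin{equation}
 \nv_i\cdot\nv_j=\sigma_i\sigma_j+\lambda(\psibar_i\psi_j+\psibar_j\psi_i),
 \qquad f_{ij}=\frac{1-\nv_i\cdot\nv_j}{\lambda}.
\end{equation}
Then $\nv_i\cdot\nv_i=1$, and $f_{ij}$ is a polynomial in $\lambda$. The same
scalar product is used for all \emph{supervectors} $\bb=(b,\chi,\bar\chi)$,
with $b$ even and $\chi^a,\bar\chi^a$ odd. Let
$\D_i=\prod_ad\psi_i^a\,d\psibar_i^a$, normalized by
$\int\D_i\,e^{t\rho_i}=t^n$. The $\OSP(1|2n)$-invariant measure is
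\begin{equation}
 d\mu_i=\D_i\,\sigma_i^{-1},\qquad d\mu_V=\prod_{i\in V}d\mu_i .
\end{equation}
For a graph $G$ and a hyperedge $A$ we define
\begin{equation}\label{eq:fA}
 f_G=\prod_{ij\in G}f_{ij},\qquad
 f_A=|A|^{2-|A|}\sum_{T\text{ tree on }A}f_T .
\end{equation}
These elements are built from scalar products. The symmetry is broken only by
the terms containing the fixed spin $\nv_0$, such as
$f_{0i}=(1-\sigma_i)/\lambda$.

Rescaling the generators gives
\begin{equation}\label{eq:scale}
 \int d\mu_V\,f_G=\lambda^{n|V|-|G|}\int d\mu_V\,f_G\Big|_{\lambda=1},
\end{equation}
and the same holds with an extra factor $\nv_i\cdot\nv_j$ on both sides. We
therefore take $\lambda=1$ in all lemmas and proofs.

\begin{lemma}\label{lem:zero}
If $G$ is not $n$-sparse, then $f_G=0$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the differences $\psi_i^a-\psi_j^a$ and
$\psibar_i^a-\psibar_j^a$ with $i,j\in S$. It is generated by $2n(|S|-1)$ odd
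elements, so $I^{2n(|S|-1)+1}=0$. For $i,j\in S$ we have
$\sigma_i-\sigma_j\in I$, and hence
$f_{ij}=\frac12(\nv_i-\nv_j)\cdot(\nv_i-\nv_j)\in I^2$.
\end{proof}

\begin{lemma}\label{lem:wick}
Let $a_1,\dots,a_{2n}$ be even elements and $\bb_1,\dots,\bb_{2n}$
supervectors, none involving the generators at $v$. Then
\begin{equation}\label{eq:wick}
 \int d\mu_v\prod_{r=1}^{2n}(a_r-\bb_r\cdot\nv_v)
 =\sum_\pi\prod_{\{r,s\}\in\pi}(a_ra_s-\bb_r\cdot\bb_s),
\end{equation}
where $\pi$ runs over the perfect matchings of $\{1,\dots,2n\}$.
\end{lemma}

\begin{proof}
We drop the index $v$. Both sides are symmetric and multilinear, so by
polarization it is enough to prove
\begin{equation}\label{eq:power}
 \int d\mu\,(a-b\sigma-\theta)^{2n}=(2n-1)!!\,(a^2-b^2-2\bar\chi\chi)^n,
 \qquad\theta=\bar\chi\psi+\psibar\chi .
\end{equation}
We first claim that, as an identity for power series in $\rho$,
\begin{equation}\label{eq:onevar}
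 m!\,[\rho^m]\ \sigma^{-1}(a-b\sigma)^{2m}=(2m-1)!!\,(a^2-b^2)^m .
\end{equation}
Expand the binomial. The terms odd in $b$ are polynomials in $\rho$ of degree
less than $m$ and contribute nothing. For the even terms use
\begin{align*}
 m!\,[\rho^m](1-2\rho)^{l-1/2}&=(-1)^l(2l-1)!!\,(2m-2l-1)!!,\\
 \tbinom{2m}{2l}(2l-1)!!\,(2m-2l-1)!!&=(2m-1)!!\tbinom ml .
\end{align*}
This proves \eqref{eq:onevar}. Next, the Gaussian integral
$\int\D\,e^{t\rho+u\theta}=t^ne^{-u^2\bar\chi\chi/t}$ shows that odd powers of
$\theta$ integrate to zero against any series $g(\rho)$, while
\[
 \int\D\,g(\rho)\,\theta^{2j}
 =\frac{(2j)!}{j!}(-\bar\chi\chi)^j\,(n-j)!\,[\rho^{n-j}]g .
\]
By \eqref{eq:onevar} with $m=n-j$, the left side of \eqref{eq:power} is
\[
 \sum_{j=0}^n\frac{(2n)!\,(2n-2j-1)!!}{(2n-2j)!\,j!}
 (-\bar\chi\chi)^j(a^2-b^2)^{n-j}.
\]
The numerical coefficient equals $(2n-1)!!\,2^j\binom nj$.
\end{proof}

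The factors that we shall use are \emph{edges} $f_{vl}=1-\nv_l\cdot\nv_v$,
\emph{legs} $1$, and \emph{slots} $\bb\cdot\nv_v$. Their contractions in
\eqref{eq:wick} are
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & 1 & f_{vl'} & \bb'\cdot\nv_v\\ \hline
 1 & 1 & 1 & 0\\
 f_{vl} & 1 & f_{ll'} & \bb'\cdot\nv_l\\
 \bb\cdot\nv_v & 0 & \bb\cdot\nv_{l'} & -\bb\cdot\bb'
\end{array}
\end{equation}
Using edges and legs only, we obtain:

\begin{corollary}\label{cor:split}
If $G$ is loopless and $v\in V$ has degree less than $2n$, then
$\int d\mu_v\,f_G=\sum_\pi f_{G_\pi}$, summed over the splittings at $v$.
\end{corollary}

\section{Grassmann integrals for counting sparse hypergraphs}\label{sec:Z}

We begin with a single monomial.

\begin{lemma}\label{lem:count}
Let $G$ be a graph on $V_0$ and let $i,j\in V_0$. Then
\begin{align}
 \int d\mu_V\,f_G&=\omega_n(G),\label{eq:count}\\
 \int d\mu_V\,f_G\;\nv_i\cdot\nv_j
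 &=\#\{\text{dismantlings of $G$ with }i\leftrightarrow j\}.\label{eq:conn}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{eq:conn} by induction on $|V|$; its case $i=j$ is
\eqref{eq:count}. If $G$ has a loop, both sides vanish. For loopless $G$ the
case $V=\varnothing$ is trivial. If $V\ne\varnothing$ and no vertex of $V$ has
degree less than $2n$, then $G$ is not sparse by \eqref{eq:deg}, and both sides
vanish by Lemma~\ref{lem:zero}. Otherwise let $v$ be the first such vertex.
Being removed first, it has no children.

If $i=j$, or if $v\notin\{i,j\}$, then $\nv_i\cdot\nv_j$ does not depend on the
generators at $v$, and the splitting at $v$ has no direct effect on whether
$i\leftrightarrow j$. Apply Corollary~\ref{cor:split} and the induction
hypothesis.

If $v=i\ne j$, apply Lemma~\ref{lem:wick} with the slot $\nv_j\cdot\nv_v$ in
place of the first leg. By \eqref{eq:table}, a splitting $\pi$ contributes $0$
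if it gives $v$ no parent, and $f_{G_\pi}\,\nv_l\cdot\nv_j$ if it gives $v$ the
parent $l$. On the other hand, $v\leftrightarrow j$ holds exactly when $v$ has
a parent $l$ with $l\leftrightarrow j$. The case $v=j\ne i$ is symmetric.
\end{proof}

Hence $\omega_n(G)$ does not depend on the ordering of $V$. Since
$f_{ij}=1-\nv_i\cdot\nv_j$, we also obtain
\begin{equation}\label{eq:mono}
 \omega_n(G+ij)=\#\{\text{dismantlings of $G$ with }i\not\leftrightarrow j\}
 \le\omega_n(G).
\end{equation}

Integrating one flavor at a time, instead of one vertex at a time, gives a
closed formula. Its terms can have either sign.

\begin{lemma}\label{lem:forests}
For every graph $G$ on $V_0$,
\begin{equation}\label{eq:forests}
 \omega_n(G)=\sum_{(F_1,\dots,F_n)}\ \prod_{a=1}^n\ \prod_{T\not\ni0}
 \Big[1+\sum_{i\in T}\big(2a-2-\deg_{F_1\cup\dots\cup F_{a-1}}i\big)\Big].
\end{equation}
The sum runs over ordered partitions of the edges of $G$ into $n$ spanning
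forests, and $T$ runs over the components of $F_a$ that avoid $0$.
\end{lemma}

\begin{proof}
Write $\eta_i,\bar\eta_i$ for the last pair of generators at $i$, and put
$s_i=1-\bar\eta_i\eta_i$. Substitute $\psi_i^a=s_i\phi_i^a$ and
$\psibar_i^a=s_i\bar\phi_i^a$ for $a<n$. Let primes denote the objects of the
model with $n-1$ flavors $\phi$, and let $f^\eta$ refer to the one-flavor model
in $\eta$. Then $\sigma_i=s_i\sigma_i'$, and
\[
 f_{ij}=f^\eta_{ij}+s_is_jf'_{ij},\qquad
 d\mu_i=d\eta_i\,d\bar\eta_i\;s_i^{-(2n-1)}\,d\mu_i' .
\]
Expand $f_G$, and let $F$ be the set of edges at which $f^\eta$ is chosen.
Since $s_i^{-t}=e^{t\bar\eta_i\eta_i}$, the $\eta$-integral is that of
$f_F^\eta\exp\sum_it_i\bar\eta_i\eta_i$ with
$t_i=2n-1-\deg_{G\setminus F}i$. Here $f_{0i}^\eta=\bar\eta_i\eta_i$. We can
therefore read off this integral from \eqref{eq:CSS}, with $\lambda_A=1$ and
$t_i$ replaced by $t_i+w_{0i}$, by extracting a coefficient in $w$. It vanishes
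unless $F$ is a forest on $V_0$, and then equals
$\prod_{T\not\ni0}[1+\sum_{i\in T}(t_i-1)]$. The $\phi$-integral is that of
$f'_{G\setminus F}$, and we conclude by induction on $n$.
\end{proof}

\begin{corollary}\label{cor:pos}
If $|G|=n|V|$, then $\omega_n(G)$ is the number of ordered partitions of $G$
into $n$ spanning trees. For any $G$, we have $\omega_n(G)\ge1$ if $G$ is
$n$-sparse, and $\omega_n(G)=0$ otherwise.
\end{corollary}

\begin{proof}
If $|G|=n|V|$, each $F_a$ in \eqref{eq:forests} is a spanning tree and every
term equals $1$. If $G$ is $n$-sparse, partition it into $n$ forests and
complete each to a spanning tree by adding new edges. The resulting graph $G^+$
satisfies $\omega_n(G)\ge\omega_n(G^+)\ge1$ by \eqref{eq:mono}. The last
assertion follows from Lemma~\ref{lem:zero}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $E$ be a set of subsets of $V_0$ of cardinality at least $2$,
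and let $\lambda$ and $\{w_A\}_{A\in E}$ be arbitrary. Then
\begin{equation}\label{eq:main}
 Z:=\int d\mu_V\exp\Big[\sum_{A\in E}w_Af_A\Big]
 =\sum_H\omega_n(H)\,\lambda^{n|V|-\|H\|}\prod_{A\in E}\frac{w_A^{m_A}}{m_A!},
\end{equation}
where $H$ runs over the $n$-sparse hypergraphs made of $m_A\ge0$ copies of each
$A\in E$. Every weight $\omega_n(H)$ in this sum is strictly positive, and it
is an integer if $H$ is a graph. Moreover $\omega_n(H+A)\le\omega_n(H)$ for
every hyperedge $A$.
\end{theorem}

\begin{proof}
Expand the exponential. By \eqref{eq:fA}, $\prod_Af_A^{m_A}$ is the average of
$f_G$ over the resolutions $G$ of $H$. By \eqref{eq:scale} and
\eqref{eq:count}, its integral is $\omega_n(H)\lambda^{n|V|-\|H\|}$.
Proposition~\ref{prop:res} and Corollary~\ref{cor:pos} show that
$\omega_n(H)>0$ if $H$ is $n$-sparse and that $\omega_n(H)=0$ otherwise. The
last inequality follows from \eqref{eq:mono}, applied to each edge of a tree on
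$A$.
\end{proof}

Let us look at some special cases.

For $n=1$ we have $\sigma_i^{-1}=e^{\lambda\rho_i}$ and $\omega_1=1$ on
hyperforests. For $A\subseteq V$, the results of \cite[Section~4]{CSS} give
$f_A=f_A^{(\lambda)}$, $f_{A\cup\{0\}}=\prod_{i\in A}\rho_i$ and
$f_A^{(\lambda_A)}=f_A+(\lambda-\lambda_A)(|A|-1)f_{A\cup\{0\}}$. So take
\[
 w_{0i}=t_i-\lambda,\qquad w_{A\cup\{0\}}=(\lambda-\lambda_A)(|A|-1)w_A .
\]
Each hypertree $T$ on a subset of $V$ is attached to $0$ at most once. Summing
over the possibilities gives it the factor
$\lambda+\sum_i(t_i-\lambda)+\sum_A(\lambda-\lambda_A)(|A|-1)$, which is the
factor in \eqref{eq:CSS}.

For a graph and $\lambda=0$, the theorem is the $n$th power of the matrix-tree
theorem. For a graph and $\lambda=1$, the substitution $\psibar\to-\psibar$
turns $Z$ into the $\mathbb H^{0|2n}$ partition function of \cite{Crawford},
with couplings $w_{ij}$ and pinning $w_{0i}$. Thus:

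\begin{corollary}
All mixed partial derivatives of the $\mathbb H^{0|2n}$ partition function, in
the couplings and the pinnings, are nonnegative whenever these parameters are
nonnegative.
\end{corollary}

\noindent{\bf Remark.}
The uniform average in \eqref{eq:fA} can be replaced by any average that gives
positive weight to all trees. More generally, by \eqref{eq:count}, any action
that is a polynomial in the $f_{ij}$ with nonnegative coefficients has a
nonnegative expansion.

\section{Extension to correlation functions}\label{sec:corr}

Let $\lambda>0$ and $w_A\ge0$, so that $Z>0$, and put
$\langle F\rangle=Z^{-1}\int d\mu_V\,F\exp[\sum_Aw_Af_A]$. Consider triples
consisting of a hypergraph $H$, a resolution of $H$, and a dismantling of that
resolution. Give such a triple the weight
\[
 \frac{\lambda^{n|V|-\|H\|}}{Z}
 \prod_{A\in E}\frac{(|A|^{2-|A|}w_A)^{m_A}}{m_A!}.
\]
By Theorem~\ref{thm:main} this defines a probability measure $\PP$. For a graph
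and $n=1$ it is the arboreal gas. Summing \eqref{eq:conn} over $H$ and its
resolutions gives:

\begin{theorem}\label{thm:conn}
For all $i,j\in V_0$ we have
$\langle\nv_i\cdot\nv_j\rangle=\PP(i\leftrightarrow j)$. In particular
$\langle\sigma_i\rangle=\PP(i\leftrightarrow0)$.
\end{theorem}

The comparison with percolation, known for the arboreal gas \cite{BCHS}, holds
uniformly in $n$.

\begin{corollary}
Under $\PP$, the set of hyperedges present in $H$ is stochastically dominated
by independent percolation with probabilities
$p_A=1-\exp(-w_A\lambda^{1-|A|})$. Hence $\langle\nv_i\cdot\nv_j\rangle$ lies
between $0$ and the probability that $i$ and $j$ are connected in this
percolation.
\end{corollary}

\begin{proof}
Given the other multiplicities, the law of $m_A$ is a Poisson law with mean
$w_A\lambda^{1-|A|}$, reweighted by a nonincreasing function. So the
conditional probability of $m_A\ge1$ is at most $p_A$, and revealing the
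hyperedges one at a time gives the domination. Finally, $i\leftrightarrow j$
implies that $i$ and $j$ are connected in $H$.
\end{proof}

\section{A Ward identity and a mean-field bound}\label{sec:ward}

In this section $\lambda=1$, $E$ consists of pairs, and $w\ge0$. We study
$\Gamma_{ij}=\langle\psibar_i^1\psi_j^1\rangle$ by the strategy that Aizenman
and Simon \cite{AS} used for $O(N)$ models: a local Ward identity followed by a
correlation inequality. The identity comes from the infinitesimal conformal
transformations of the supersphere.

\begin{lemma}\label{lem:ward}
Let $\bu$ be a supervector not involving the generators at $i\in V$. There is
an even derivation $\delta_i$, acting only on those generators, such that
\begin{equation}\label{eq:ward}
 \delta_i\nv_i=(\bu\cdot\nv_i)\nv_i-\bu,\qquad
 \int d\mu_i\,\delta_iF=2n\int d\mu_i\,(\bu\cdot\nv_i)F .
\end{equation}
\end{lemma}

\begin{proof}
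Drop the index and write $\bu=(b,\chi,\bar\chi)$, so that
$\bu\cdot\nv=b\sigma+\theta$. Let $\mathcal N$ multiply a monomial by its
degree in the generators at $i$. Let $\nabla$ be the derivation with
$\nabla\psi=\chi$ and $\nabla\psibar=\bar\chi$. Put
$\delta=(\bu\cdot\nv)\mathcal N-\nabla$. The first formula follows from
$\mathcal N\sigma=\sigma-\sigma^{-1}$ and $\nabla\sigma=-\theta/\sigma$. Since
$\int\D\,\mathcal NK=2n\int\D\,K$ and $\int\D\,\nabla K=0$, integration by
parts gives
\[
 \int\D\,\sigma^{-1}\delta F=\int\D\,F\Big[2n\,\frac{\bu\cdot\nv}{\sigma}
 -\mathcal N\frac{\bu\cdot\nv}{\sigma}+\nabla\frac1\sigma\Big].
\]
The last two terms are $-\theta/\sigma^3$ and $+\theta/\sigma^3$.
\end{proof}

For the correlation inequality, put $\tilde\bu=\bu-(\bu\cdot\nv_0)\nv_0$ and
\[
 Q(\bx,\by;\bz,\bu)=\tfrac{2n-1}2\big[(\bx\cdot\bz)(\by\cdot\bu)
 +(\bx\cdot\bu)(\by\cdot\bz)\big]+(\bx\cdot\by)(\bz\cdot\bu).
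\]

\begin{lemma}\label{lem:Q}
Let $n\ge2$. Let $R$ be one of the multilinear forms
\begin{equation}\label{eq:list}
 1,\qquad\bx\cdot\by,\qquad\bx\cdot\tilde\bu,\qquad
 Q(\bx,\by;\bz,\nv_0),\qquad Q(\bx,\by;\bz,\tilde\bu),
\end{equation}
evaluated at spins $\nv_i$, $i\in V_0$, not necessarily distinct. Then
$\int d\mu_V\,f_GR\ge0$ for every graph $G$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. For $V=\varnothing$ the value of $R$ is $0$, $1$ or
$2n$. So let $V\neq\varnothing$. By Lemma~\ref{lem:zero} we may assume that $G$
is $n$-sparse. Let $p_v$ be the number of arguments of $R$ taken at the vertex
$v$.

\emph{Choice of a vertex.} A form containing $\tilde\bu$ has no constant term.
For such a form we may assume $|G|\le n|V|-1$, since otherwise $f_GR=0$. In all
cases \eqref{eq:deg} then gives
\[
 \sum_{v\in V}(\deg v+p_v)\le2n|V|-n+p ,
\]
where $p\le3$ counts those of $\bx,\by,\bz$ that are taken at vertices of $V$.
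If $p<n+|V|$, some $v\in V$ has $\deg v+p_v\le2n$. Otherwise $V=\{v\}$ and
$\bx=\by=\bz=\nv_v$. The identity
$Q(\nv_v,\nv_v;\nv_v,\bu)=2n\,\nv_v\cdot\bu$ then reduces us to the previous
case.

\emph{Integration over $v$.} Take the odd components of the $\bb_r$ in
\eqref{eq:wick} to be new generators and compare coefficients. This extends the
rules \eqref{eq:table} linearly to any multilinear form in the slots. In
components, the nonzero contractions of two slots are $\sigma\sigma\mapsto-1$
and $\psibar^a\psi^a\mapsto1$, so that $\bx\cdot\by\mapsto2n-1$.

Thus $\int d\mu_v\,f_GR$ is a sum of terms $f_{G'}R'$. Here $R'$ arises from
$R$ by contracting some pairs of the arguments taken at $v$, and moving the
remaining ones to neighbors of $v$. It remains to check that contractions
preserve the nonnegative span of the list \eqref{eq:list}.

Contracting $\bx$ with $\by$, or $\bz$ with $\bu$, annihilates
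$Q(\bx,\by;\bz,\bu)$. Contracting $\bx$ with $\bz$ gives
\[
 \Big[\tfrac{2n-1}2(2n-2)-1\Big]\,\by\cdot\bu=n(2n-3)\,\by\cdot\bu ,
\]
and the other mixed pairs are equivalent by symmetry. Finally, suppose that an
argument is contracted with the $\bu$ inside $\tilde\bu$. The result is the
contraction without the tilde, plus the form with both arguments replaced by
$\nv_0$. Hence $\bx\cdot\tilde\bu\mapsto2n$, while
$Q(\bx,\by;\bz,\tilde\bu)$ is sent to
\[
 Q(\bx,\by;\nv_0,\nv_0)\qquad\text{or}\qquad
 n(2n-3)\,\by\cdot\bz+Q(\nv_0,\by;\bz,\nv_0),
\]
according as $\bu$ is contracted with $\bz$ or with $\bx$. All coefficients are
nonnegative because $n\ge2$.
\end{proof}

\begin{theorem}\label{thm:mf}
Let $n\ge1$, with arbitrary fields $w_{0i}\ge0$. For distinct $i,j\in V$,
\begin{equation}\label{eq:mf}
 0\le\Gamma_{jj}\le\frac1{2n-1},\qquad
 0\le\Gamma_{ij}\le\frac1{2n-1}\sum_{l\in V}w_{il}\Gamma_{lj}.
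\end{equation}
In particular, for nearest-neighbor coupling $\beta$ on a finite subset of
$\mathbb Z^d$ with $2d\beta<2n-1$,
\begin{equation}\label{eq:decay}
 0\le\Gamma_{ij}\le\frac1{2n-1}\Big(\frac{2d\beta}{2n-1}\Big)^{|i-j|_1}.
\end{equation}
\end{theorem}

\begin{proof}
For $n=1$, \cite[Theorem~6.3]{CSS} says that $\Gamma_{ij}$ is the probability
that $i$ and $j$ lie in the same tree and this tree avoids $0$. Deleting the
first edge $il$ of the path from $i$ to $j$ gives \eqref{eq:mf}.

Let $n\ge2$. The model is invariant under permutations of the flavors and under
$(\psi,\psibar)\to(\psibar,-\psi)$. Hence
$\langle\nv_i\cdot\tilde\nv_j\rangle=2n\Gamma_{ij}$, which is nonnegative by
Lemma~\ref{lem:Q}. The bound on $\Gamma_{jj}$ follows from the same lemma and
$Q(\nv_j,\nv_j;\nv_0,\nv_0)=2n-(2n-1)\,\nv_j\cdot\tilde\nv_j$.

Now apply \eqref{eq:ward} to the Boltzmann factor, with $\bu=\tilde\nv_j$:
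\[
 2n\langle\nv_i\cdot\bu\rangle=\sum_{l\in V_0}w_{il}
 \big\langle\nv_l\cdot\bu-(\nv_i\cdot\nv_l)(\nv_i\cdot\bu)\big\rangle .
\]
The inequality $\langle Q(\nv_i,\nv_i;\nv_l,\bu)\rangle\ge0$ reads
\[
 -\langle(\nv_i\cdot\nv_l)(\nv_i\cdot\bu)\rangle
 \le\frac{\langle\nv_l\cdot\bu\rangle}{2n-1}.
\]
Since $\nv_0\cdot\bu=0$, we obtain \eqref{eq:mf}.

For \eqref{eq:decay}, let $M_r$ be the maximum of $\Gamma_{ij}$ over
$|i-j|_1\ge r$. Then $M_r\le\frac{2d\beta}{2n-1}M_{r-1}$ for $r\ge1$. As the
factor is less than $1$, it also follows that $M_0=\Gamma_{jj}$.
\end{proof}

The constant in \eqref{eq:mf} cannot be improved: for a single edge of weight
$w$ in zero field, $\Gamma_{ij}=w/(2n-1)^2+O(w^2)$. By supersymmetric
localization \cite{Crawford,DDF}, $\Gamma_{ij}$ is, up to a sign convention,
the two-point function of the $\mathbb H^{2|2n+2}$ model studied in \cite{DDF}.
The high-temperature region of that model therefore grows at least linearly
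with $n$.

\section{Conclusions}

The hyperforest expansion is the first member of a family of positive
expansions, one for each supergroup $\OSP(1|2n)$. The absence of cycles is
replaced by the sparsity condition \eqref{eq:sparse}, and the connection
probabilities refer to the parent forest of a dismantling.

We have two descriptions of the weights. The count of dismantlings is
manifestly positive but uses an ordering of the vertices. Formula
\eqref{eq:forests} uses no such ordering but contains signs. We have not found
a rule with both advantages. It would also be interesting to see whether the
low-temperature results for the arboreal gas \cite{BCHS,BCH} extend to the
measure $\PP$ for all $n$.

\appendix
\section{The determinantal interaction is not positive}\label{app:det}

For $n=1$ and $|A|=k$ one has
$f_A=\det(\nv_i\cdot\nv_j)_{i,j\in A}/(k!\,\lambda^{k-1})$
\cite[Appendix~A]{CSS}. For $A=\{1,2,3\}$, $\lambda=1$ and any $n$, this
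determinantal expression equals $\Delta_A-\frac13f_{12}f_{13}f_{23}$, where
\[
 6\Delta_A=2(f_{12}f_{13}+f_{12}f_{23}+f_{13}f_{23})
 -f_{12}^2-f_{13}^2-f_{23}^2 .
\]
The element $\Delta_A$ is a multiple of the Cayley--Menger determinant, and it
too reduces to $f_A$ when $n=1$. We treat both candidates together by putting
$\Delta_A^\gamma=\Delta_A-\gamma f_{12}f_{13}f_{23}$.

\begin{proposition}
Let $n\ge2$ and $\gamma\ge0$. There exist a set $V$, disjoint triples
$A_1,\dots,A_M\subseteq V$ and a graph $G$ on $V_0$ such that
$\int d\mu_V\,f_G\prod_{b}\Delta^\gamma_{A_b}<0$.
\end{proposition}

\begin{proof}
We shall show that the sum over all graphs with prescribed degrees is negative.

\emph{Step 1: reduction to flat integrals.} Use Lemma~\ref{lem:ward} with
$\bu=\nv_0$ and $\delta=\sum_{i\in V}\delta_i$. Then
$\delta f_{ij}=(\sigma_i+\sigma_j)f_{ij}$ for all $i,j\in V_0$. Since
$\sigma_i=1-f_{0i}$, the Ward identity for a monomial $f_K$ with $|K|=n|V|-1$
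becomes
\begin{equation}\label{eq:corank}
 2\int d\mu_V\,f_K=\sum_{i\in V}(2n-\deg_Ki)\int d\mu_V\,f_Kf_{0i}.
\end{equation}
In a product of $n|V|$ factors only the lowest-order terms survive. There we
may replace $f_{ij}$ by $q_{ij}=(\psibar_i-\psibar_j)(\psi_i-\psi_j)$, and
$d\mu_V$ by $\D_V=\prod_{i\in V}\D_i$.

\emph{Step 2: summing over graphs.} Place $\kappa_i$ half-edges at each
$i\in V_0$, with $\sum_i\kappa_i=2p\ge2n$. Let $\sum_G$ denote the sum over
their pairings. For a homogeneous polynomial $\Psi$ of degree $n|V|-p$ in the
$q_{ij}$, we claim that
\begin{equation}\label{eq:config}
 \sum_G\int\D_V\,\Psi\,q_G
 =(p-n)!\int\D_{V_0}\,\Psi\prod_{i\in V_0}(1+\rho_i)^{\kappa_i}.
\end{equation}
On the right, $\psi_0$ and $\psibar_0$ are integration variables like the
others.

Indeed, $\sum_Gq_G=\partial_s^\kappa e^B|_{s=0}$, where
\[
 B=\tfrac12\sum_{i,j}s_is_jq_{ij}=S\sum_is_i\rho_i-\bar\xi\xi,\qquad
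 S=\sum_is_i,\qquad\xi=\sum_is_i\psi_i .
\]
The function $J(s)=\int\D_{V_0}\Psi\,e^{\sum s_i\rho_i}$ is homogeneous of
degree $p+n$, so $S^{p+n}J(s)=\int\D_{V_0}\Psi\,e^Be^{\bar\xi\xi}$. Shift
$\psi_i\to\psi_i+\psi_0$ and $\psibar_i\to\psibar_i+\psibar_0$ for $i\in V$.
Then $\Psi e^B$ no longer involves the generators at $0$, and their integral
gives $S^{2n}$. Hence $\int\D_V\Psi\,e^B=S^{p-n}J(s)$. By homogeneity, its
derivative $\partial_s^\kappa$ at $s=0$ equals that of $(p-n)!\,e^SJ(s)$. This
is \eqref{eq:config}.

\emph{Step 3: choice of degrees.} Let $V_0$ consist of $M$ triples, each with
$(\kappa_1,\kappa_2,\kappa_3)=(2n-1,2n-1,2n-2)$, and $n+1$ further vertices,
including $0$, with $\kappa=2n-2$. Then $p+2M=n|V|-1$.

Let $\E$ be the product functional on the right of \eqref{eq:config},
normalized by $\E1=1$. The normalizing factor is positive, because
$\kappa_i\ge n$. We have $\E\rho_i^j=\binom{\kappa_i}{n-j}/\binom{\kappa_i}n$.
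Call these moments $a_j$ when $\kappa_i=2n-1$ and $b_j$ when $\kappa_i=2n-2$:
\[
 a_1=1,\qquad a_2=\frac{n-1}{n+1},\qquad b_1=\frac n{n-1},\qquad b_2=1 .
\]
From now on $\Delta$ denotes $\Delta_A$ with $f$ replaced by $q$. Let $k_i$ be
the operator that multiplies a formal monomial in the $q$'s by its degree at
the vertex $i$. For one triple put
\[
 z=\E\Delta,\qquad y=\sum_{i=1}^3\E\big[\rho_i(2n-\kappa_i-k_i)\Delta\big],
 \qquad y'=\E[q_{12}q_{13}q_{23}].
\]
We have $y'\ge0$, since expanding the factors $(1+\rho_i)^{\kappa_i}$ expresses
it through the tree counts of Corollary~\ref{cor:pos}.

Expand $\prod_b\Delta^\gamma_{A_b}$ in powers of $\gamma$. Terms of order
$\gamma^2$ and higher have too many factors and vanish. Terms of order $\gamma$
are already flat integrals. To the remaining terms apply \eqref{eq:corank}, and
then use \eqref{eq:config} throughout. Under $\E$ the factor $q_{0i}$ may be
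replaced by $\rho_0+\rho_i$, by parity at the vertex $0$. The operator
$\sum_i(2n-\kappa_i-k_i)$ over one triple annihilates $\Delta$. Each of the $n$
further vertices of $V$ contributes $2\,\E(\rho_0+\rho_i)=4b_1$. Therefore
$\sum_G\int d\mu_V\,f_G\prod_b\Delta_{A_b}^\gamma$ is a positive multiple of
\begin{equation}\label{eq:final}
 z^{M-1}\big[\,4nb_1z+M(y-2\gamma y')\,\big].
\end{equation}

\emph{Step 4: evaluation.} By parity and flavor symmetry, when multiplied by
functions of the $\rho$'s under $\E$, we may make the replacements
\[
 q_{ij}q_{il}\to(\rho_i+\rho_j)(\rho_i+\rho_l)\quad(j\ne l),\qquad
 q_{ij}^2\to\rho_i^2+\rho_j^2+c\,\rho_i\rho_j,
\]
with $c=2(n-1)/n$. Note that $cb_1=2$. We find
\[
 6z=2(2+2b_1)+4(1+a_2+2b_1)-(2a_2+c)-2(a_2+3)=12b_1+\frac2n>0 .
\]
Listing the degrees of the six monomials of $\Delta$ gives
$6y=4X_1-2X_2-2X_3$, where
\begin{align*}
 X_1&=\E[q_{12}q_{13}(\rho_3-\rho_1)]=2-a_2-a_3,\\
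 X_2&=\E[q_{12}^2(\rho_3-\rho_1)]=b_1(2a_2+c)-a_3-(1+c)a_2
     =X_1+\frac{2(2n-1)}{n(n+1)},\\
 X_3&=\E[q_{13}^2(\rho_2-\rho_1)]=(a_2+3)-(a_3+1+2a_2)=X_1 .
\end{align*}
Hence $6y=-4(2n-1)/[n(n+1)]<0$, and \eqref{eq:final} is negative for large $M$.
\end{proof}

\end{document}
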